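\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\title{Primitive Groups and Maps of Large Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A permutation group on $n$ points synchronizes a map if the two
together generate a constant map. The deficiency of a map is $n$
minus the size of its image.

Ara\'ujo, Bentz, Cameron, Royle and Schaefer conjectured that a
primitive group synchronizes every non-bijective map of deficiency
less than $n/2$. They verified this for deficiency at most four.

We bound from below the deficiency of a non-bijective map that a
primitive group fails to synchronize. If $r$ is the least rank in
the generated monoid, the bound is $\min(\sqrt n,\,n/r)^{1-o(1)}$.
It rises to $n^{1-o(1)}$ when the graph of the pairs that cannot be
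merged has valency $n^{o(1)}$, or has density bounded away from $0$
and $1$. For affine groups with small point stabilizers we obtain
the square roots of these bounds. The conjecture itself is not
settled, and our bounds do not grow with $n$ when the graph has a
complement of bounded valency.
\end{abstract}

\section*{Introduction}

The question of which maps a primitive group synchronizes goes back
to Rystsov \cite{Ry}. It follows from his work that a transitive
group of degree $n$ is primitive exactly when it synchronizes all
maps of rank $n-1$. Ara\'ujo and Cameron \cite{AC} showed that
primitive groups also synchronize all maps of rank $n-2$. The ranks
$n-3$ and $n-4$ were added by Ara\'ujo, Bentz, Cameron, Royle and
Schaefer \cite{ABCRS}, who conjectured that the same holds for every
rank strictly between $n/2$ and $n$.

The conjecture has an equivalent form in graph theory. It says that
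a non-injective endomorphism of a vertex-primitive graph with at
least one edge misses at least half of the vertices. For the
background, and for the connection with the \v{C}ern\'y conjecture,
see the surveys \cite{ACS} and \cite{Ca}.

The proofs in \cite{AC} and \cite{ABCRS} treat one value of the
deficiency at a time. They start from the observation that two
vertices with the same image have almost equal neighbourhoods.
Vertex-primitive digraphs with such a pair of vertices were studied
by Spiga and Verret \cite{SV}. The observation gives nothing once
the deficiency exceeds the valency.

We apply it to balls of every radius. The estimate is then carried
along the paths of an orbital graph by the triangle inequality, as
Babai \cite{Ba} did for distinguishing numbers. A small deficiency
forces this orbital graph to grow slowly, and the structure theorem
of Tessera and Tointon \cite{TT} then identifies the group. We also
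use the equal size of the kernel classes of a map of least rank,
which is due to Neumann \cite{Ne}. Its weighted form for automata is
due to Friedman \cite{Fr}, and the terms deadlock and $F$-clique are
those of Trahtman \cite{Tr}.

We prove that a non-injective endomorphism of a vertex-primitive
graph of valency $k\ge1$ has deficiency at least
\[
c_\varepsilon\,\max\Bigl\{\frac{n}{2k+2},\ \min(k+1,\,n-k-1)\Bigr\}^{1-\varepsilon}
\]
for every fixed $\varepsilon\in(0,1/2]$. For affine groups whose
point stabilizer is bounded in terms of $\varepsilon$, the exponent
is $1/2$. Outside these groups, the conjectured bound thus holds up
to a factor $n^{o(1)}$ for sparse graphs and for graphs of
intermediate density.

This falls short of the conjecture. We do not reach a linear bound,
and for almost complete graphs we do not show that the deficiency
tends to infinity.

\section*{Preliminaries}

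All sets and graphs are finite. Graphs are undirected and have no
loops. Maps act on the right, and $V$ is a set of $n$ points.

The {\it rank} of a map $f:V\to V$ is $|Vf|$, and its
{\it deficiency} is $n-|Vf|$. The map is {\it singular} if its
deficiency is positive. Its {\it kernel classes} are the non-empty
preimages of points.

A permutation group $G$ on $V$ {\it synchronizes} $f$ if the monoid
$\langle G,f\rangle$ contains a map of rank one.

Two distinct points form a {\it deadlock} if no element of
$\langle G,f\rangle$ sends them to one point. The {\it deadlock
graph} has vertex set $V$ and the deadlocks as its edges. The image
of an element of least rank in $\langle G,f\rangle$ is an
{\it $F$-clique}.

A transitive group is {\it primitive} if the only partitions of $V$
that it preserves are the two trivial ones. Every invariant graph of
a primitive group is connected as soon as it has an edge, and every
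non-trivial normal subgroup is transitive. A {\it non-trivial
subdegree} is the size of an orbit of the stabilizer of a point $x$
on $V\setminus\{x\}$.

A primitive group is {\it affine} if it has a regular elementary
abelian normal subgroup. Then $V$ is identified with a vector space
$\mathbb F_p^a$, this subgroup acts by translations, and the
stabilizer of $0$ is an irreducible linear group. We call the group
{\it $C$-affine} if, in addition, its point stabilizers have order
at most $C$.

An {\it endomorphism} of a graph is a map of its vertex set to
itself that sends edges to edges. For a graph $\Gamma$, the set of
vertices at distance at most $j$ from $x$ is denoted by $B_j(x)$. If
$\Gamma$ is vertex-transitive, the size of this ball does not depend
on $x$ and is denoted by $b_j$.

\section{The deadlock graph and the balls around a merged pair}

We need two published results. The first is a special case of the
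structure theorem for vertex-transitive graphs of polynomial growth.

\begin{thm}\label{tt} {\rm \cite{TT}}
For every $D>0$ there are numbers $\rho_0(D)\ge1$ and $C(D)\ge1$
with the following property. Let $G$ be a vertex-transitive group of
automorphisms of a connected graph $\Delta$. Suppose that for some
integer $\rho\ge\rho_0(D)$ the balls of radius $\rho$ in $\Delta$
have at most $\rho^D$ vertices.

Then $G$ has a normal subgroup $H$ whose orbits have diameter at
most $\sqrt\rho$ in $\Delta$, and the group induced by $G$ on the
set of these orbits has a nilpotent normal subgroup of index at most
$C(D)$.
\end{thm}

The second is the Sims conjecture. It depends on the classification
of finite simple groups, and we use it only for the last assertion
of Theorem~\ref{fixed}.

\begin{thm}\label{sims} {\rm \cite{CPSS}}
The order of a point stabilizer in a primitive group is bounded by a
function of any one of its non-trivial subdegrees.
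\end{thm}

The next two lemmas are known \cite{ACS}, \cite{Ne}. We include
their short proofs.

\begin{lem}\label{dead}
Suppose that $G$ does not synchronize $f$.

Then the deadlock graph has an edge, $G$ acts on it by
automorphisms, and $f$ is an endomorphism of it.

Conversely, if $G$ acts by automorphisms on a graph with an edge,
then $G$ synchronizes no endomorphism of that graph.
\end{lem}
Proof. If there were no deadlock, any image with at least two points
could be made smaller by a further element of the monoid. This would
lead to a map of rank one.

If $\{x,y\}$ is a deadlock and $u\in\langle G,f\rangle$, then
$xuv\ne yuv$ for every $v$ in the monoid. So $\{xu,yu\}$ is a
deadlock.

For the converse, every product of automorphisms and endomorphisms
sends an edge to an edge and therefore has rank at least two.

\begin{lem}\label{uniform}
Suppose that a transitive group $G$ does not synchronize a singular
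map $f$. Let $u$ be an element of least rank $r$ in
$\langle G,f\rangle$.

Then every kernel class of $u$ has $n/r$ points, and $n$ is
composite.
\end{lem}
Proof. Let $K=Vu$ be the corresponding $F$-clique, and let $S$ be a
kernel class of $u$. For $g\in G$ the map $ugu$ has rank $r$ by
minimality. So the $r$ points of $Kg$ lie in distinct kernel classes
of $u$. There are exactly $r$ classes, whence $|Kg\cap S|=1$.

By transitivity, the average of $|Kg\cap S|$ over $g\in G$ is
$r|S|/n$. Hence $|S|=n/r$. Finally, $r>1$ because $f$ is not
synchronized, and $r<n$ because $f$ is singular.

\begin{lem}\label{balls}
Let $f$ be an endomorphism of deficiency $d$ of a vertex-transitive
graph $\Gamma$, and let $xf=yf$.

Then $|B_j(x)\setminus B_j(y)|=|B_j(y)\setminus B_j(x)|\le d$ for
every $j\ge0$.
\end{lem}
Proof. For any $X\subseteq V$ we have
\[
n-d=|Vf|\le|Xf|+|V\setminus X|,
\]
so $|X|\le|Xf|+d$.

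Take $X=B_j(x)\cup B_j(y)$. An endomorphism sends a walk to a walk
of the same length. Therefore $Xf\subseteq B_j(xf)$, and
$|X|\le b_j+d$. Both balls have $b_j$ points, so each of the two
differences has $|X|-b_j\le d$ points.

\begin{lem}\label{radius}
Let $\Gamma$ be a connected vertex-transitive graph of valency $k$
with $n\ge2$ vertices. Put
\[
M=\max\Bigl\{\frac{n}{2k+2},\ \min(k+1,\,n-k-1)\Bigr\}.
\]

Then $\min(b_j,n-b_j)\ge M$ for some $j\ge0$. Moreover,
\[
M\ge\min\bigl(\sqrt{n/2},\ n-k-1\bigr).
\]
\end{lem}
Proof. For $j=1$ we have $\min(b_1,n-b_1)=\min(k+1,n-k-1)$.

Since $b_0=1$ and $\Gamma$ is connected, there is a largest $j$ with
$b_j\le n/2$. For this $j$,
\[
n/2<b_{j+1}\le(k+1)b_j.
\]
Hence $\min(b_j,n-b_j)=b_j>n/(2k+2)$. This proves the first
assertion.

If $k+1>n/2$, then $M\ge n-k-1$. Otherwise $M$ is the larger of the
numbers $n/(2k+2)$ and $k+1$, whose product is $n/2$.

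\section{The growth of the orbital graph of a merged pair}

\begin{defn}\label{orb}
Let $G$ be a primitive group of automorphisms of a graph $\Gamma$
with at least one edge. Let $f$ be an endomorphism of $\Gamma$ of
deficiency $d\ge1$, and fix distinct points $x,y$ with $xf=yf$.

The {\rm graph of the merged pair} is the graph $\Delta$ on $V$
whose edges are the pairs $\{xg,yg\}$ with $g\in G$. The size of a
ball of radius $\rho$ in $\Delta$ is denoted by $\beta(\rho)$.
\end{defn}

This notation is kept in Lemmas~\ref{slow}--\ref{lattice}. The
symbols $B_j$ and $b_j$ continue to refer to $\Gamma$.

\begin{rem}\label{comp}
Both $\Gamma$ and $\Delta$ are connected, by primitivity. The degree
$n$ is composite, by Lemmas~\ref{dead} and~\ref{uniform}.
\end{rem}

\begin{lem}\label{slow}
Let $m=\min(b_j,n-b_j)\ge1$ for some $j$, and put
$\rho=\lceil m/(2d)\rceil-1$.

Then $\beta(\rho)<2m\le n$.
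\end{lem}
Proof. For $v\in V$ let $A(v)=B_j(v)$ if $b_j\le n/2$, and let
$A(v)=V\setminus B_j(v)$ otherwise. Each set $A(v)$ has $m$ points,
and $z\in A(v)$ if and only if $v\in A(z)$. So for a fixed vertex
$u$,
\begin{equation}\label{sum}
\sum_{v\in V}|A(u)\cap A(v)|=\sum_{z\in A(u)}|A(z)|=m^2.
\end{equation}

By Lemma~\ref{balls}, both $A(x)\setminus A(y)$ and
$A(y)\setminus A(x)$ have at most $d$ points. Since $A(vg)=A(v)g$
for $g\in G$, the same is true for the two ends of any edge of
$\Delta$.

Let $u=v_0,v_1,\dots,v_t=v$ be a path in $\Delta$ with $t\le\rho$.
Every point of $A(u)\setminus A(v)$ belongs to one of the sets
$A(v_{i-1})\setminus A(v_i)$. As $\rho<m/(2d)$, we obtain
\[
|A(u)\cap A(v)|\ge m-\rho d>m/2.
\]
Thus at least $\beta(\rho)$ terms of the first sum in (\ref{sum})
exceed $m/2$. Hence $\beta(\rho)<2m$. The inequality $2m\le n$ holds
by the definition of $m$.

\begin{lem}\label{affine}
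Let $D>0$ and $n>C(D)$. Suppose that $\beta(\rho)<n$ and
$\beta(\rho)\le\rho^D$ for some integer $\rho\ge\rho_0(D)$.

Then $G$ is $C(D)$-affine.
\end{lem}
Proof. Apply Theorem~\ref{tt} to $G$ and $\Delta$. Since
$\beta(\rho)<n$, the diameter of $\Delta$ exceeds
$\rho\ge\sqrt\rho$. So the normal subgroup $H$ is not transitive,
and by primitivity it is trivial. Therefore $G$ itself has a
nilpotent normal subgroup $N$ of index at most $C(D)$. This subgroup
is non-trivial because $|G|\ge n>C(D)$.

The centre $Z$ of $N$ is a non-trivial abelian normal subgroup of
$G$, so it is transitive. A transitive abelian group is regular and
is its own centralizer in the symmetric group. As $N$ centralizes
$Z$, we get $N=Z$.

Every non-trivial normal subgroup of $G$ is transitive, so the
regular subgroup $N$ is minimal normal. Hence $N$ is elementary
abelian. A point stabilizer has order $|G:N|\le C(D)$.

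\begin{lem}\label{lattice}
Suppose that $G$ is $C$-affine, and let $m=\min(b_j,n-b_j)\ge1$.

Then $d\ge\sqrt m/(3C)$.
\end{lem}
Proof. Write $V=\mathbb F_p^a$. By Remark~\ref{comp}, $a\ge2$. By
irreducibility, the orbit of a non-zero vector under the stabilizer
of $0$ spans $V$. Hence $a\le C$.

The graph $\Delta$ is connected and invariant under translations, so
the neighbours of $0$ contain a basis $v_1,\dots,v_a$. Let $\rho$ be
as in Lemma~\ref{slow}. The ball of radius $\rho$ about $0$ contains
all vectors
\[
t_1v_1+\dots+t_av_a,\qquad 0\le t_i\le\lfloor\rho/a\rfloor.
\]
This ball is not the whole of $V$. Therefore
$\lfloor\rho/a\rfloor+1<p$, and the listed vectors are distinct. By
Lemma~\ref{slow},
\[
\Bigl(\frac{\rho+1}{a}\Bigr)^a\le\bigl(\lfloor\rho/a\rfloor+1\bigr)^a
\le\beta(\rho)<2m.
\]
It follows that
\[
\frac{m}{2d}\le\rho+1<a(2m)^{1/a}\le C\sqrt{2m},
\]
and so $d>\sqrt m/(2\sqrt2\,C)$.

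\begin{thm}\label{graph}
For every $\varepsilon\in(0,1/2]$ there are constants $c>0$ and $C$
with the following property. Let $G$ be a primitive group of
automorphisms of a graph with $n$ vertices and valency $k\ge1$. Let
$f$ be an endomorphism of this graph of deficiency $d\ge1$, and put
\[
M=\max\Bigl\{\frac{n}{2k+2},\ \min(k+1,\,n-k-1)\Bigr\}.
\]

Then $d\ge c\sqrt M$. If $G$ is not $C$-affine, then
$d\ge cM^{1-\varepsilon}$.
\end{thm}
Proof. Put $D=2/\varepsilon$, $C=C(D)$ and
\[
c=\min\Bigl\{\frac14,\ \frac1{3C},\ \rho_0(D)^{-1/\varepsilon}\Bigr\}.
\]
By Lemma~\ref{radius}, we can choose $j$ with
$m=\min(b_j,n-b_j)\ge M$. As $M>0$, the integer $m$ is at least $1$.

If $G$ is $C$-affine, Lemma~\ref{lattice} gives $d\ge c\sqrt M$.

Let $G$ not be $C$-affine, and suppose that
$d<c\,m^{1-\varepsilon}$. Since $d\ge1$, we have $m>1/c$. By the
choice of $c$,
\[
m>4,\qquad n>m>C,\qquad m^\varepsilon>\rho_0(D).
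\]
The radius $\rho$ of Lemma~\ref{slow} satisfies
\[
\rho\ge\frac m{2d}-1>2m^\varepsilon-1\ge m^\varepsilon>\rho_0(D).
\]
That lemma gives $\beta(\rho)<n$ and
\[
\beta(\rho)<2m\le m^2\le\rho^{D}.
\]
By Lemma~\ref{affine}, $G$ is $C$-affine, a contradiction. Hence
$d\ge c\,m^{1-\varepsilon}$. This number is at least
$cM^{1-\varepsilon}$, and it is also at least
$c\sqrt m\ge c\sqrt M$.

\begin{rem}
We have $M=n^{1-o(1)}$ when $k=n^{o(1)}$, and also when both $k$ and
$n-k$ are $n^{1-o(1)}$. In these ranges Theorem~\ref{graph} gives
the conjectured deficiency up to an arbitrarily small power of $n$,
apart from the affine exceptions.
\end{rem}

\begin{thm}\label{group}
For every $\varepsilon\in(0,1/2]$ there are constants $c'>0$ and $C$
with the following property. Suppose that a primitive group $G$ of
degree $n$ does not synchronize a map $f$ of deficiency $d\ge1$. Let
$r$ be the least rank in $\langle G,f\rangle$, let $\delta$ be the
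least non-trivial subdegree of $G$, and put
\[
L=\min\bigl(\sqrt n,\ \max(n/r,\ \delta)\bigr).
\]

Then $d\ge c'\sqrt L$. If $G$ is not $C$-affine, then
$d\ge c'L^{1-\varepsilon}$.
\end{thm}
Proof. By Lemma~\ref{dead}, Theorem~\ref{graph} applies to the
deadlock graph. Let $k$ be its valency and $\ell=n-k-1$ the valency
of its complement.

A kernel class of an element of least rank contains no deadlock. By
Lemma~\ref{uniform} it has $n/r\ge2$ points. Hence
\[
\ell\ge n/r-1\ge n/(2r).
\]
The neighbours of a point in the complement form a non-empty union
of orbits of its stabilizer, so $\ell\ge\delta$ as well.

By Lemma~\ref{radius}, $M\ge\min(\sqrt{n/2},\ell)\ge L/2$. It
remains to take $c'=c/2$.

\begin{thm}\label{fixed}
There is an absolute constant $K$ with the following property.
Suppose that a primitive group $G$ of degree $n>Kd^4$ does not
synchronize a map $f$ of deficiency $d\ge1$.

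Then the complement of the deadlock graph has valency at most
$Kd^2$, every element of $\langle G,f\rangle$ has rank at least
$n/(Kd^2)$, and the order of a point stabilizer of $G$ is bounded in
terms of $d$.
\end{thm}
Proof. Take the constant $c$ of Theorem~\ref{graph} for
$\varepsilon=1/2$, and put $K=2/c^4$. Let $r$ and $\ell$ be as in
Theorem~\ref{group} and its proof. Theorem~\ref{graph} and
Lemma~\ref{radius} give
\[
\min\bigl(\sqrt{n/2},\ \ell\bigr)\le d^2/c^2.
\]
Since $n>Kd^4$, we have $\sqrt{n/2}>d^2/c^2$. So $\ell\le d^2/c^2$,
and $n/r\le2\ell\le Kd^2$. Finally, $G$ has a non-trivial subdegree
at most $\ell$, and Theorem~\ref{sims} bounds the order of its point
stabilizers.

\end{document}
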